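\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\vt}{\mathbf{t}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vj}{\mathbf{j}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\hl}{\widehat{\lambda}}
\newcommand{\ho}{\widehat{\omega}}
\newcommand{\hw}{\operatorname{ht}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{theoremfe}{Theorem FE}

\begin{document}

\title{Uniform Diophantine exponents and a Thue--Siegel principle\\ for approximants of large degree}
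\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Davenport and Schmidt bounded the uniform exponents $\ho_n(\xi)$ and $\hl_n(\xi)$ of a transcendental real number by about $2n$ and $2/n$. We replace the constant $2$ by a smaller absolute constant whenever the ordinary exponent $\omega_n(\xi)$ is large in terms of $n$. As a consequence, the improved bounds hold for every $U$-number in every degree. The main tool is a new Thue--Siegel principle: if an algebraic number of degree $m$ has two approximants of degree at most $d$, with large and widely separated heights, then the product of their exponents is $O(dm)$. The corresponding exponent $O(\sqrt{dm})$ replaces Siegel's $2d\sqrt m$, and it remains non-trivial when $d$ is a small constant multiple of $m$.
\end{abstract}

{\footnotesize Math Subject Classification 2020: 11J13, 11J68, 11J82}

\section{Introduction}

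Let $\xi$ be a transcendental real number and $n$ a positive integer. Write $H(P)$ for the largest modulus of a coefficient of a polynomial $P$. The {\it uniform dual exponent} $\ho_n(\xi)$ is the supremum of those $\omega$ for which
$$
\deg P\le n,\qquad H(P)\le X,\qquad |P(\xi)|\le X^{-\omega}
$$
can be solved in non-zero $P\in\ZZ[T]$ for every large $X$. Asking only for arbitrarily large $X$ gives Mahler's exponent $\omega_n(\xi)$. The number $\xi$ is a {\it $U$-number} if $\omega_n(\xi)=\infty$ for some $n$. The {\it uniform simultaneous exponent} $\hl_n(\xi)$ is the supremum of those $\lambda$ for which
$$
1\le |x_0|\le X,\qquad \max_{1\le j\le n}|x_0\xi^j-x_j|\le X^{-\lambda}
$$
can be solved in integers for every large $X$.

The box principle gives $\ho_n(\xi)\ge n$ and $\hl_n(\xi)\ge 1/n$. Davenport and Schmidt~\cite{DS} proved
$$
\ho_n(\xi)\le 2n-1,\qquad \hl_n(\xi)\le 1/\lfloor n/2\rfloor\qquad(n\ge2).
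$$
They also showed that $\tau_{n+1}(\xi)\ge 1+1/\hl_n(\xi)$. Here $\tau_{n+1}(\xi)$ is the supremum of those $\tau$ for which $|\xi-\alpha|\le H(\alpha)^{-\tau}$ holds for infinitely many algebraic integers $\alpha$ of degree at most $n+1$, and $H(\alpha)$ is the height of the minimal polynomial of $\alpha$ over $\ZZ$.

These bounds were refined by Laurent~\cite{La}, Bugeaud and Schleischitz~\cite{BuS}, Badziahin~\cite{Ba} and others. For large $n$, Po\"els and Roy~\cite{PR} and Po\"els~\cite{Po} obtained, respectively,
\begin{equation}\label{known}
\hl_n(\xi)\le\Big(\frac n2+\frac{1-\log 2}{2}\sqrt n+\frac13\Big)^{-1},\qquad
\ho_n(\xi)\le 2n-\tfrac13n^{1/3}+O(1).
\end{equation}
The first of these holds for all $n\ge2$. None of these refinements changes the leading constant $2$.

That constant can be lowered when something is known about the ordinary exponents. Badziahin~\cite{Ba} treated the case where they are small: if $\omega_k(\xi)=k$ and $n=3k+O(1)$, then $\hl_n(\xi)\le \frac{3}{2n}+O(n^{-2})$. For large ordinary exponents there is the inequality $\min\{\omega_m(\xi),\ho_n(\xi)\}\le m+n-1$ from~\cite{BuS}. It gives no more than $2n-o(n)$ when $m=n-o(n)$, even if $\omega_m(\xi)=\infty$. Our first result has no such restriction.

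\begin{theorem}\label{th1}
There is an absolute constant $c>0$, and for every $n\ge1$ a constant $K(n)$, such that each transcendental $\xi\in\RR$ with $\omega_n(\xi)>K(n)$ satisfies
\begin{equation}\label{main}
\ho_n(\xi)\le (2-c)\,n,\qquad \hl_n(\xi)\le\frac{2-c}{n}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor1}
Every $U$-number $\xi$ satisfies \eqref{main} and $\tau_{n+1}(\xi)\ge 1+n/(2-c)$ for all $n\ge1$.
\end{corollary}

To prove Theorem~\ref{th1} we show that, if it fails, then $\xi$ is close to algebraic numbers $\alpha$ of large degree, each having two exceptionally good approximants of much smaller degree. That smaller degree may still be proportional to $\deg\alpha$, and the field generated by $\alpha$ is not fixed. The next result excludes such a configuration.

\begin{theorem}\label{th2}
For every integer $m\ge2$ there is a constant $K_0(m)$ with the following property. Let $\alpha\in\CC$ be algebraic of degree $m$, let $1\le d<m$ be an integer, and let $\kappa_1,\kappa_2\in(0,m]$ satisfy
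\begin{equation}\label{kappa}
\kappa_1\kappa_2\ge 2^{18}\,d\,m .
\end{equation}
Suppose that $R_1,R_2\in\ZZ[T]$ are non-zero and that
$$
\deg R_i\le d,\qquad H(R_i)\le X_i,\qquad |R_i(\alpha)|\le X_i^{-\kappa_i}\qquad(i=1,2).
$$
If $X_1\ge\max\{K_0(m),H(\alpha)\}$, then $X_2\le X_1^{K_0(m)}$.
\end{theorem}

For $d=1$, condition~\eqref{kappa} has the order of magnitude familiar from Dyson's theorem~\cite{Dy} and Bombieri's form of the Thue--Siegel principle~\cite{Bo}. For approximants of degree $d$, Siegel's argument with two approximants~\cite{Si} gives an exponent of about $2d\sqrt m$. This is weaker than Liouville's inequality as soon as $d>\sqrt m$. Theorem~\ref{th2} gives $512\sqrt{dm}$. The Subspace Theorem gives the optimal exponent for a fixed $\alpha$, but its proof requires many approximants, and only two are available in our application.

The proof of Theorem~\ref{th2} follows Faltings' method~\cite{Fa}: it uses an auxiliary function on a product of subvarieties, and the Product Theorem. The moving target is handled through a field of sequences of small height, an idea found in Vojta's paper~\cite{Vo}. The new ingredient is the auxiliary function. When $d>\sqrt m$ it has to satisfy more linear conditions than it has coefficients. We prove that it exists by a Hilbert series inequality in the spirit of Golod and Shafarevich~\cite{GS}.

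\medskip
{\bf Remark.} One would like to have \eqref{main} for all transcendental $\xi$, and we do not prove this. The hypothesis on $\omega_n(\xi)$ supplies the gap between $X_1$ and $X_2$ that the Product Theorem requires. Our constant $c$ is explicit but very small, and we do not compute $K(n)$ or $K_0(m)$.

\section{Notation}

For a non-zero $P\in\ZZ[T]$ we put
$$
h(P):=\log H(P),\qquad \nu(P):=-\log|P(\xi)|.
$$
Irreducible polynomials in $\ZZ[T]$ are understood to be non-constant and primitive. In statements involving $\xi$, the constants implied by $O(\cdot)$ and $\ll$ may depend on $n$ and $\xi$.

The absolute logarithmic Weil height is denoted by $\hw$. For a non-zero vector or polynomial over $\Qb$ it means the projective height of the coefficients. The absolute values $|\cdot|_v$ of a number field extend the usual ones on $\mathbb{Q}$. The weight $n_v$ is the local degree divided by the global degree, so that $\sum_{v\mid\infty}n_v=1$.

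Let $Z_1,Z_2$ be two blocks of variables and let $F$ be a non-zero power series in $Z_1-z_1$, $Z_2-z_2$. The {\it index} of $F$ at $(z_1,z_2)$ with respect to $(k_1,k_2)$ is the least value of $|\vj_1|/k_1+|\vj_2|/k_2$ over the monomials $(Z_1-z_1)^{\vj_1}(Z_2-z_2)^{\vj_2}$ that occur in $F$.

\section{Preparatory results}

We use three standard estimates for non-zero integer polynomials of bounded degree; see~\cite{DS} and~\cite[Appendix~A]{Bu}. The first is Gelfond's inequality
\begin{equation}\label{gel}
h(PQ)=h(P)+h(Q)+O(1).
\end{equation}
It implies that if $\omega_n(\xi)>K>0$, then $\nu(Q)\ge Kh(Q)$ for infinitely many irreducible $Q$ of degree at most $n$. Next, let $P$ and $Q$ be coprime, of degrees at most $p\ge1$ and $q\ge1$. Their resultant shows that
\begin{equation}\label{res1}
\nu(P)\le (q-1)h(P)+p\,h(Q)+O(1)\quad\mbox{or}\quad \nu(Q)\le q\,h(P)+p\,h(Q)+O(1).
\end{equation}
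In particular,
\begin{equation}\label{res}
\min\{\nu(P),\nu(Q)\}\le q\,h(P)+p\,h(Q)+O(1).
\end{equation}
Finally, an irreducible $Q$ of degree at most $n$ has a root $\alpha$ with
\begin{equation}\label{root}
|\xi-\alpha|\ll |Q(\xi)|\,H(Q)^{n}.
\end{equation}

We need Faltings' arithmetic Product Theorem~\cite{Fa} for two factors. The following form comes from the Corollary in Evertse's paper~\cite{Ev}. That Corollary places the point on a proper product subvariety of controlled degree and height, and the Chow form of a proper factor then provides the polynomial.

\begin{theoremfe}
Let $e_1,e_2\ge1$ and $0<\tau\le1$. There is a constant $C=C(e_1,e_2,\tau)$ with the following property. Let $Z_i$ be a block of $e_i$ variables, and let $G\in\Qb[Z_1,Z_2]$ be non-zero, of total degree at most $D_i$ in $Z_i$, where $D_1,D_2$ are positive integers with $D_1\ge CD_2$. Suppose that $G$ has index greater than $\tau$ with respect to $(D_1,D_2)$ at an algebraic point $(z_1,z_2)$. Then for some $i$ the point $z_i$ is a zero of a non-zero polynomial in $\Qb[Z_i]$ of degree at most $C$ and height at most $C(\hw(G)+D_1+D_2)/D_i$.
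\end{theoremfe}

The next lemma is a version of Eisenstein's theorem.

\begin{lemma}\label{eis}
Let $Z$ be a block of $e$ variables. Let $\Phi,g\in\Qb[Z,\Theta]$ and $\Delta\in\Qb[Z]$ have degree at most $D$. Let $(z,\theta)$ be an algebraic point at which $\Phi=0$ and $\Delta\,\partial\Phi/\partial\Theta\ne0$. Suppose that all coefficients and coordinates lie in a number field $L$ and have height at most $x\ge1$. Expand $g/\Delta$ in powers of $Z-z$ along the branch of $\Phi=0$ through $(z,\theta)$. Then there are numbers $\rho_v\ge1$, indexed by the places of $L$, such that $\sum_vn_v\log\rho_v\le C(e,D)\,x$ and, for $\vj\ne\mathbf{0}$, the coefficient of $(Z-z)^{\vj}$ has $v$-adic absolute value at most $\rho_v^{|\vj|}$.
\end{lemma}

\begin{proof}
With $u=\Theta-\theta$, the equation $\Phi=0$ takes the form $u=\Psi(Z-z,u)$, where $\Psi$ and $\partial\Psi/\partial u$ vanish at the origin. Let $A_v$ be the maximum of $1$, $|\Delta(z)|_v^{-1}$, and the absolute values of the coefficients of $\Psi$ and of the Taylor coefficients of the polynomials $g,\Delta$ at the point. Then $\sum_v n_v\log A_v\le C(e,D)x$.

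Put $\varepsilon_v=1$ at finite places, and let $\varepsilon_v>0$ be a small constant depending on $e,D$ at infinite places. On the polydisc $|Z-z|_v<\varepsilon_vA_v^{-2}$, the contraction principle gives an analytic solution with $|u|_v<\varepsilon_v^{1/2}A_v^{-1}$. On this polydisc $|g/\Delta|_v\le \varepsilon_v^{-1}A_v^2$. Cauchy's inequalities now allow us to take $\rho_v=\varepsilon_v^{-2}A_v^4$.
\end{proof}

\section{The auxiliary function}

Fix integers $1\le d<m$. In the ring $\Qb[r_0,\dots,r_d,a_1,\dots,a_m]$ consider the elements
$$
s_l:=r_0+r_1a_l+\cdots+r_da_l^d\qquad(1\le l\le m).
$$
A quotient $\cA$ of this ring is called {\it admissible} if it is a domain in which every $s_l$ is non-zero. For $\vt=(t_0,\dots,t_m)\in\ZZ_{\ge0}^{m+1}$, let $\cA(\vt)\subset\cA$ be the image of the polynomials of total degree at most $t_0$ in $r_0,\dots,r_d$ and of degree at most $t_l$ in each $a_l$.

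Let $\ve_0,\dots,\ve_m$ be the unit vectors. The algebra $\widetilde\cA:=\bigoplus_{\vt}\cA(\vt)$ is a multigraded domain. It has $d+2$ generators of degree $\ve_0$ and two generators of degree $\ve_l$ for each $l\ge1$.

A finitely generated algebra has a basis of monomials in its generators which is closed under taking divisors, namely the standard monomials for a term order. Choose $g$ of the generators, and halve their exponents, rounding down. This {\it halving map} sends the basis into itself, and it is injective on each of the $2^g$ parity classes. Applying it to all generators of $\widetilde\cA$ gives
\begin{equation}\label{double}
\dim\cA(2\vt)\le 2^{d+2+2m}\dim\cA(\vt).
\end{equation}

\begin{proposition}\label{aux}
Let $\cA_1,\cA_2$ be admissible and let $k_1,k_2$ be positive integers. Let $p_1,p_2\in(0,1]$ satisfy $mp_1p_2\le d$. Then there are $\vt_i=(t_{i0},\dots,t_{im})$, $i=1,2$, with
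\begin{equation}\label{box}
t_{i0}\le \frac{32\,d\,k_i}{p_i},\qquad \sum_{l=1}^m t_{il}\le \frac{32\,m\,d\,k_i}{p_i},
\end{equation}
and elements $F\ne0$, $U_1,V_1,\dots,U_m,V_m$ of $\cA_1(\vt_1)\otimes\cA_2(\vt_2)$ such that
\begin{equation}\label{ideal}
F=(s_l^{k_1}\otimes1)\,U_l+(1\otimes s_l^{k_2})\,V_l\qquad(1\le l\le m).
\end{equation}
\end{proposition}

\begin{proof}
The equations~\eqref{ideal} are linear, so we may extend scalars to $\CC$. We first solve them with general forms in place of the $s_l^{k_i}$, and then specialize.

{\bf General forms.} Put $B_i:=\widetilde\cA_i[u,u',v_1,\dots,v_m]$, where the new variables have degrees $\deg u=\deg u'=\ve_0$ and $\deg v_l=\ve_l$. Let $\vb_{il}:=k_i\ve_0+k_id\,\ve_l$, so that $s_l^{k_i}\in\cA_i(\vb_{il})$. Consider tuples of non-zero homogeneous elements $f_{il}\in B_i$ of degrees $\vb_{il}$. Call such a tuple {\it regular} if $f_{il}$ is not a zero divisor on $B_i/(f_{ij})$ whenever $l\ne j$.

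The tuple $f_{il}=(u+lu')^{k_i}v_l^{k_id}$ is regular. In each multidegree, regularity says that the map $(x,y)\mapsto f_{il}x+f_{ij}y$ has only the trivial kernel elements $(f_{ij}c,-f_{il}c)$. This is a Zariski open condition. There are countably many multidegrees, so regular tuples are Zariski dense.

Take a regular tuple. In the domain $B:=B_1\otimes B_2$ define homogeneous ideals
$$
M_0:=B,\qquad M_l:=M_{l-1}\cap(f_{1l},f_{2l})\qquad(1\le l\le m).
$$
We claim that
\begin{equation}\label{koszul}
f_{1l}M_{l-1}+f_{2l}M_{l-1}\subset M_l,\qquad
f_{1l}M_{l-1}\cap f_{2l}M_{l-1}=f_{1l}f_{2l}M_{l-1}.
\end{equation}
The inclusion is clear. Since $f_{1l}$ and $f_{2l}$ lie in different tensor factors, an element of the intersection has the form $f_{1l}f_{2l}c$ with $c\in B$, and then $f_{2l}c\in M_{l-1}$. For $j<l$ the element $f_{2l}$ is not a zero divisor on
$$
B/(f_{1j},f_{2j})=B_1/(f_{1j})\otimes B_2/(f_{2j}).
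$$
Hence $c\in M_{l-1}$, which proves~\eqref{koszul}.

{\bf Counting with weights.} Give the multidegree $(\vt_1,\vt_2)$ the weight
$$
W(\vt_1,\vt_2):=\prod_{i=1}^2\exp\Big(-\frac{p_i}{2k_i}\Big(t_{i0}+\frac1d\sum_{l=1}^mt_{il}\Big)\Big).
$$
For a homogeneous ideal $M$ put $\cH(M):=\sum W(\vt_1,\vt_2)\dim M_{(\vt_1,\vt_2)}$. The series converges. Multiplying an ideal by $f_{il}$ multiplies $\cH$ by $e^{-p_i}$. Therefore~\eqref{koszul} gives
$$
\cH(M_l)\ge\big(1-(1-e^{-p_1})(1-e^{-p_2})\big)\cH(M_{l-1})\ge e^{-2p_1p_2}\,\cH(M_{l-1}).
$$
Here we used $(1-e^{-p_1})(1-e^{-p_2})\le\min\{p_1p_2,\frac12\}$. Since $mp_1p_2\le d$, we obtain
\begin{equation}\label{mass}
\cH(M_m)\ge e^{-2d}\,\cH(B).
\end{equation}

Regard $W(\vt_1,\vt_2)\dim B_{(\vt_1,\vt_2)}/\cH(B)$ as a probability distribution on multidegrees, with expectation $\mathbb{E}$. Apply the halving map of $B$ first to the $d+4$ generators of $B_i$ of degree $\ve_0$, and then, separately, to the other $3m$ generators of $B_i$. This yields
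$$
\mathbb{E}\exp\Big(\frac{p_it_{i0}}{4k_i}\Big)\le2^{d+4},\qquad
\mathbb{E}\exp\Big(\frac{p_i}{4k_id}\sum_{l=1}^mt_{il}\Big)\le2^{3m}.
$$
By Markov's inequality, the probability that one of the four inequalities~\eqref{box} fails is at most
$$
2\cdot2^{d+4}e^{-8d}+2\cdot 2^{3m}e^{-8m}<e^{-2d}.
$$
Comparing this with~\eqref{mass}, we see that $M_m$ is non-zero in some multidegree satisfying~\eqref{box}.

{\bf Specialization.} Because $B_1$ and $B_2$ are domains, the dimension of $(f_{1l},f_{2l})$ in a given multidegree is the same for all tuples of non-zero forms. Hence the tuples for which $\bigcap_l(f_{1l},f_{2l})$ is non-zero in that multidegree form a closed set. The union of these sets over the finitely many multidegrees~\eqref{box} is closed and contains all regular tuples. It therefore contains the tuple $f_{il}=s_l^{k_i}$.

This gives a solution of~\eqref{ideal} in $B$ with $F\ne0$. Choose a monomial in the added variables that occurs in $F$, and take its coefficient in each of $F,U_l,V_l$. These coefficients are the required elements.
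\end{proof}

\section{Two approximations to an algebraic number}

We now prove Theorem~\ref{th2}. Suppose that it fails for some $m$. Then for every positive integer $K$ there are $\alpha,d,\kappa_i,R_i,X_i$ as in the theorem such that $x_i:=\log X_i$ satisfy
$$
x_1\ge\max\{\log K,\log H(\alpha)\},\qquad x_2>Kx_1 .
$$
We omit the index $K$ from the notation. Fix a non-principal ultrafilter on the set of these indices. Limits and the phrase ``almost all'' refer to this ultrafilter. We may assume that $d$ is constant. Note that~\eqref{kappa} implies $2^{18}d\le\kappa_i\le m$.

Let $\alpha_1,\dots,\alpha_m$ be the conjugates of $\alpha$. Let $y_i$ be the point whose coordinates $r_j$ are the coefficients of $R_i$ and whose coordinates $a_l$ are the $\alpha_l$. Then $s_l(y_i)=R_i(\alpha_l)\ne0$, because $d<m$. Moreover,
\begin{equation}\label{hal}
m\hw(\alpha)\le\log H(\alpha)+\log(m+1)\le x_i+\log(m+1).
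\end{equation}

{\bf Step 1. The two varieties.} In the ultrapower of $\Qb$, let $\FF_i$ consist of the sequences $\gamma$ with $\lim\hw(\gamma)/x_i=0$. Standard height inequalities show that $\FF_i$ is an algebraically closed field. Liouville's inequality gives $m\hw(R_i(\alpha))\ge\kappa_ix_i$. Hence $\FF_i(y_i)$ has transcendence degree $e_i\ge1$ over $\FF_i$.

Choose a transcendence basis $z_i$ among the coordinates of $y_i$. Choose also a primitive element $\theta_i\in\FF_i[y_i]$ of $\FF_i(y_i)$ over $\FF_i(z_i)$ which is integral over $\FF_i[z_i]$. Its minimal polynomial $\Phi_i\in\FF_i[Z_i,\Theta_i]$ is monic in $\Theta_i$ and absolutely irreducible, and $\partial\Phi_i/\partial\Theta_i$ does not vanish at $(z_i,\theta_i)$. Every coordinate of $y_i$ can be written as $g(z_i,\theta_i)/\Delta_i(z_i)$, with polynomials $g$ and a common denominator $\Delta_i$ over $\FF_i$.

For almost all $K$, these identities, the non-vanishing conditions and the irreducibility of $\Phi_i$ hold for the $K$-th components over $\Qb$. There is $\eta=\eta_K\in(0,1)$, with $\lim\eta=0$ and $\eta x_1\ge1$, such that all coefficients of $\Phi_i,\Delta_i$ and of the corresponding $g$ have height at most $\eta x_i$. Also $\hw(\theta_i)=O(x_i)$. In this section the implied constants may depend on $m$ and on the degrees of these polynomials. They do not depend on $K$ or on the parameters $\Lambda,\tau$ introduced below.

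For such $K$ put $\cB_i:=\Qb[Z_i,\Theta_i,\Delta_i^{-1}]/(\Phi_i)$, and let $\cA_i\subset\cB_i$ be the subalgebra generated by the fractions $g/\Delta_i$. Evaluation at $(z_i,\theta_i)$ sends these generators to the coordinates of $y_i$. Hence $\cA_i$ is admissible.

Let $L$ be a number field containing all the data for this $K$. Choose a real number $\Lambda$ with $\eta\Lambda\ge mx_2+\log|\mathrm{disc}\,L|$, and put
$$
k_i:=\Big\lceil\frac{\Lambda}{\kappa_ix_i}\Big\rceil,\qquad p_i:=\frac{512\,d}{\kappa_i}.
$$
Then
\begin{equation}\label{ki}
\Lambda\le k_i\kappa_ix_i\le(1+\eta)\Lambda,\qquad k_1+k_2=O(\eta\Lambda),\qquad \lim k_1/k_2=\infty .
\end{equation}
By~\eqref{kappa} we have $p_i\le1$ and $mp_1p_2\le d$. Let $\vt_1,\vt_2$ be given by Proposition~\ref{aux}. All entries of $\vt_i$ are $O(k_i)$.

{\bf Step 2. A solution of small height.} Let $D$ be the dimension of $\cA_1(2\vt_1)\otimes\cA_2(2\vt_2)$. Fix a basis of this space consisting of monomials within the degree bounds. Regard~\eqref{ideal} as a linear system in the $(2m+1)D$ coordinates of $F,U_l,V_l$, and let $\Sigma$ be its solution space. We may multiply the solution from Proposition~\ref{aux} by any element of $\cA_1(\vt_1)\otimes\cA_2(\vt_2)$. As $\cA_1\otimes\cA_2$ is a domain, \eqref{double} shows that the projection of $\Sigma$ to the $F$-component has dimension $\gg D$.

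The ring $\cB_i$ is free over $\Qb[Z_i,\Delta_i^{-1}]$, with a basis of powers of $\Theta_i$. Multiplication by a generator of $\cA_i$ is given by $\Delta_i^{-1}$ times a polynomial matrix of bounded degree, whose coefficients have height $O(\eta x_i)$. Each term of our system involves $O(k_i)$ such matrices. After clearing the denominators $\Delta_i$ and comparing coefficients, we obtain linear equations over $L$ of height $O(\eta\Lambda)$. Since $\log D=O(k_1+k_2)$, the subspace $\Sigma$ has height $O(D\eta\Lambda)$.

By the theorem of Bombieri and Vaaler~\cite{BV}, $\Sigma$ has a basis whose heights add up to at most the height of $\Sigma$ plus $\dim\Sigma\cdot\log|\mathrm{disc}\,L|$. This is $O(D\eta\Lambda)$. The number of basis vectors with $F\ne0$ is $\gg D$. So there is a solution with $F\ne0$ whose coordinate vector $\mathbf{f}$ satisfies
\begin{equation}\label{hf}
\hw(\mathbf{f})=O(\eta\Lambda).
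\end{equation}

{\bf Step 3. The index.} Expand the elements of $\cB_1\otimes\cB_2$ as power series at $(z_1,z_2)$, along the branches through $\theta_1$ and $\theta_2$. Fix $\tau\in(0,1)$. We claim that, for almost all $K$, the index of $F$ with respect to $(k_1,k_2)$ is at most $\tau$.

Let $G$ be the determinant of multiplication by $F$ on $\cB_1\otimes\cB_2$, with denominators cleared by powers $\Delta_i^{O(k_i)}$. It is a non-zero polynomial in $Z_1,Z_2$ with $\hw(G)=O(\eta\Lambda)$. Its degree in $Z_i$ is at most $C_1k_i$, for an integer $C_1$ independent of $K$. By the Cayley--Hamilton theorem, $F$ divides $G$ in $\cB_1\otimes\cB_2$. Hence the index of $G$ is at least that of $F$.

Suppose that the claim is false. By~\eqref{ki}, Theorem~FE applies for almost all $K$, with $D_i=C_1k_i$ and with $\tau/C_1$ in place of $\tau$. For one value of $i$ and almost all $K$, it gives a non-zero polynomial of bounded degree that vanishes at $z_i$. Its height is at most a constant times $\eta\Lambda/k_i\le m\eta x_i$. Normalize one of its coefficients to $1$. We obtain a non-zero polynomial over $\FF_i$ that vanishes at the transcendence basis $z_i$, which is impossible. This proves the claim.

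{\bf Step 4. The product formula.} By Step~3, $F$ has a Taylor coefficient $\gamma\ne0$ of order $(\vj_1,\vj_2)$ with $|\vj_i|\le\tau k_i$. Apply Lemma~\ref{eis} to the generators of $\cA_i$ and to the $s_l$, and let $\rho_{iv}$ be the largest of the resulting bounds. Then $\sum_vn_v\log\rho_{iv}=O(x_i)$.

Consider a product of $O(k_1+k_2)$ of these series. Its coefficient of order $(\vj_1,\vj_2)$ is a sum of $e^{O(k_1+k_2)}$ terms. In each term, at most $\tau k_i$ of the factors coming from $\cA_i$ contribute something other than their constant coefficient. Therefore, at every place $v$ of $L$,
\begin{equation}\label{local}
|\gamma|_v\le c_v\,|\mathbf{f}|_v\prod_{i=1}^2\Big(\rho_{iv}^{\tau k_i}\max\{1,|R_i|_v\}^{2t_{i0}}\prod_{l=1}^m\max\{1,|\alpha_l|_v\}^{2t_{il}}\Big).
\end{equation}
Here $|\mathbf{f}|_v$ and $|R_i|_v$ are maximum norms, $c_v=1$ at finite places, and $c_v=e^{O(k_1+k_2)}$ at infinite places.

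Let $v$ be infinite. An embedding of $L$ that induces $v$ sends some $\alpha_l$ to $\alpha$. For this $l$ we have $|s_l(y_i)|_v=|R_i(\alpha)|$ for both values of $i$. Compute $\gamma$ from the $l$-th equation of~\eqref{ideal}. Every term then contains at least $(1-\tau)k_i$ factors $s_l(y_i)$, for $i=1$ or for $i=2$. So~\eqref{local} holds at $v$ with the additional factor
$$
\max_i|R_i(\alpha)|^{(1-\tau)k_i}\le e^{-(1-\tau)\Lambda}.
$$

The product formula, together with \eqref{box}, \eqref{hal}, \eqref{ki} and \eqref{hf}, now gives
\begin{align*}
(1-\tau)\Lambda&\le\sum_{i=1}^2\Big(2t_{i0}x_i+2\hw(\alpha)\sum_{l=1}^mt_{il}\Big)+O\big((\tau+\eta)\Lambda\big)\\
&\le\sum_{i=1}^2\frac{128\,d\,k_ix_i}{p_i}+O\big((\tau+\eta)\Lambda\big)=\frac\Lambda2+O\big((\tau+\eta)\Lambda\big).
\end{align*}
The implied constant does not depend on $\tau$. For small $\tau$ this contradicts $\lim\eta=0$. Theorem~\ref{th2} is proved.

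\section{Relation between $\ho_n$ and $\omega_n$}\label{secw}

Put $\delta:=2^{-30}$ and $\epsilon:=\delta^2$. In this section we prove the following statement.

\begin{proposition}\label{propw}
For every $n\ge1/\epsilon$ there is $K_1(n)$ such that $\omega_n(\xi)>K_1(n)$ implies $\ho_n(\xi)\le(2-\epsilon)n$.
\end{proposition}

Assume throughout the section that $n\ge1/\epsilon$ and $\ho_n(\xi)>w:=(2-\epsilon)n$. For every large real $x$ choose a non-zero $P_x\in\ZZ[T]$ with
$$
\deg P_x\le n,\qquad h(P_x)\le x,\qquad \nu(P_x)\ge wx .
$$
By~\eqref{gel} there is a constant $c_1$ such that an irreducible $G$ of large height does not divide $P_{h(G)-c_1}$.

\begin{lemma}\label{large}
Every irreducible $G$ with $\deg G<(1-2\epsilon)n$ satisfies $\nu(G)\le(2-2\epsilon)n\,h(G)+O(1)$. Consequently, for large $x$ we can write $P_x=G_xE_x$, where $G_x$ is irreducible and $\deg E_x\le2\epsilon n$.
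\end{lemma}

\begin{proof}
We may assume that $h(G)$ is large. Apply~\eqref{res} to $G$ and $P_{h(G)-c_1}$. The right hand side is at most $(2-2\epsilon)n\,h(G)+O(1)$, and this is smaller than $\nu(P_{h(G)-c_1})$. The first assertion follows. If all irreducible factors of $P_x$ had degree less than $(1-2\epsilon)n$, then~\eqref{gel} would give $\nu(P_x)\le(2-2\epsilon)nx+O(1)$, which is false for large $x$. So we may take for $G_x$ a factor of degree at least $(1-2\epsilon)n$.
\end{proof}

The next lemma produces the first of the two approximants. The determinant in its proof is a generalized resultant of the kind used by Po\"els~\cite{Po}.

\begin{lemma}\label{anchor}
Let $Q$ be irreducible of degree at most $n$, with $h:=h(Q)$ large and $\nu(Q)\ge2nh$. Then there is a non-zero $R\in\ZZ[T]$ with $h(R)\le11h$ such that one of the following holds:
\begin{itemize}
\item[\rm(i)] $\deg R\le2\epsilon n$ and $\nu(R)\ge\delta nh$;
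\item[\rm(ii)] $\deg R\le22\delta n$ and $\nu(R)\ge nh/4$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\nu(E_x)\ge\delta nh$ for some $x\in[0.6h,0.85h]$, then $R=E_x$ satisfies (i). Otherwise, for all $x$ in this interval,
$$
h(G_x)\le x+O(1),\qquad \nu(G_x)\ge 2nx-2\delta nh .
$$
If $G_{0.6h}=\pm G_{0.85h}$, then this polynomial is coprime to $Q$, and~\eqref{res} gives $(1.7-2\delta)nh\le1.6nh+O(1)$. This is false. So there are two points of the interval, at distance at most $1$, at which the polynomials $G_x$ are coprime. Multiply one of them by a power of $T$ and the other by a power of $T-1$. We obtain $x\in[0.6h,0.85h]$ and coprime polynomials $G,G'$ of degree exactly $n$ such that
\begin{equation}\label{pair}
h(G),h(G')\le x+O(1),\qquad \nu(G),\nu(G')\ge2nx-2\delta nh-O(1).
\end{equation}
By~\eqref{res} we may assume that
\begin{equation}\label{upper}
\nu(G)\le2nx+O(1)\le1.7nh+O(1).
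\end{equation}

Put $P:=P_{h-c_1}$, so that $Q\nmid P$. Let $S$ be either $P$ or $Q$. Then $h(S)\le h$ and $\nu(S)\ge wh-O(1)$. We look for a relation of small degree between $S,G,G'$.

Regard these three polynomials as binary forms of degree $n$. They have no common zero. By the Hilbert--Burch theorem (see~\cite{CSC}), their module of relations is free on two generators of degrees $a\le b$ with $a+b=n$. The relations whose entries have degree less than $b$ are therefore the multiples of the first generator. They form a space of dimension $b-a$. Hence the polynomials $T^jS$, $T^jG$, $T^jG'$ with $0\le j<b$ span a space of dimension $2b+a=n+b$, that is, all polynomials of degree less than $n+b$.

The $2b$ multiples of $G$ and $G'$ are linearly independent. Complete them to a basis by $a$ multiples of $S$. The determinant of this basis is a non-zero integer. It does not change when the column of constant terms is replaced by the values at $\xi$. Expanding along that column and using~\eqref{pair}, we get
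$$
2nx-2\delta nh\le2(n-a)x+ah+O(1).
$$
Since $2x-h\ge0.2h$, this gives $a\le11\delta n$.

Next, put $k:=\lceil2n/3\rceil\le b$. A relation with entries of degree less than $k$ is a solution of $n+k$ linear equations in $3k$ unknowns, and $(n+k)/(2k-n)\le5$. By Siegel's lemma there is a non-zero integer solution of logarithmic height at most $5h+O(1)$. It is a multiple of the first generator. By~\eqref{gel}, that generator, normalized to be primitive, obeys the same bound.

We have thus found non-trivial relations over $\ZZ[T]$,
$$
A_1P+B_1G+C_1G'=0,\qquad A_2Q+B_2G+C_2G'=0,
$$
whose entries have degree at most $11\delta n$ and logarithmic height at most $5h+O(1)$. Both $A_1$ and $A_2$ are non-zero, as $G$ and $G'$ are coprime of degree $n$. Put $R:=B_1C_2-B_2C_1$. Then
\begin{equation}\label{cramer}
RG=C_1A_2Q-C_2A_1P,\qquad RG'=B_2A_1P-B_1A_2Q .
\end{equation}
If $R=0$, then $Q$ divides $C_2A_1$ and $B_2A_1$. By Lemma~\ref{large}, $\deg Q\ge(1-2\epsilon)n$, so $B_2=C_2=0$. This forces $A_2=0$, a contradiction. Hence $R\ne0$.

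Clearly $\deg R\le22\delta n$ and $h(R)\le10h+O(1)$. Finally, \eqref{upper} and~\eqref{cramer} give
$$
\nu(R)\ge wh-10h-1.7nh-O(1)\ge nh/4 .
$$
So (ii) holds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propw}]
Put $K_1(n):=12(n+1)\max\{n,K_0(2),\dots,K_0(n)\}$ and suppose that $\omega_n(\xi)>K_1(n)$. Take an irreducible $Q$ of degree $m\le n$, with $h:=h(Q)$ large and $N:=\nu(Q)\ge K_1(n)h$. By Lemma~\ref{large}, $m\ge(1-2\epsilon)n$. Put
$$
x_1:=11h,\qquad x_2:=\frac N{n+1}.
$$
Then $x_2\ge12nh$ and $x_2>K_0(m)x_1$. By~\eqref{root}, $Q$ has a root $\alpha$ with $|\xi-\alpha|\le e^{-nx_2}$. Hence every $R\in\ZZ[T]$ of degree at most $n$ with $h(R)\le x_2$ satisfies
\begin{equation}\label{move}
|R(\alpha)-R(\xi)|\ll e^{-(n-1)x_2}.
\end{equation}

If $P_{x_2}$ were coprime to $Q$, then~\eqref{res} would give $(n+1)x_2\le nx_2+nh+O(1)$, which is false. So $P_{x_2}=QR_2$, where
$$
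\deg R_2\le2\epsilon n,\qquad h(R_2)\le x_2,\qquad \nu(R_2)\ge(w-n-1)x_2 .
$$
By~\eqref{move}, $|R_2(\alpha)|\le e^{-\kappa_2x_2}$ with $\kappa_2:=n/2$.

Let $R_1$ be the polynomial from Lemma~\ref{anchor}. In case (i) put $d:=\lfloor2\epsilon n\rfloor$ and $\kappa_1:=\delta n/12$. In case (ii) put $d:=\lfloor22\delta n\rfloor$ and $\kappa_1:=n/50$. In both cases $1\le d<m$, the degrees of $R_1,R_2$ are at most $d$, and $\kappa_1,\kappa_2\le m$. By~\eqref{move} we have $|R_1(\alpha)|\le e^{-\kappa_1x_1}$. Moreover,
$$
\frac{\kappa_1\kappa_2}{dm}\ge\frac1{2200\,\delta}>2^{18}.
$$
Since $H(\alpha)=e^h$ and $h$ is large, Theorem~\ref{th2} applies with $X_i=e^{x_i}$. It gives $x_2\le K_0(m)x_1$, a contradiction.
\end{proof}

\section{Relation between $\hl_n$ and $\omega_n$}

Put $\sigma:=\epsilon/20$. We deduce the simultaneous bound from Proposition~\ref{propw}, applied in a degree slightly above $n/2$.

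\begin{proposition}\label{propl}
For every $n\ge4/\sigma^2$ there is $K_2(n)$ such that $\omega_n(\xi)>K_2(n)$ implies $\hl_n(\xi)\le(2-\sigma^2)/n$.
\end{proposition}

\begin{proof}
Suppose that $\hl_n(\xi)>\lambda:=(2-\sigma^2)/n$. Let $\vx_i=(x_{i,0},\dots,x_{i,n})$ be the minimal points of $(\xi,\dots,\xi^n)$, as in~\cite{DS,Ba}. Put $y_i:=\log\|\vx_i\|$ and $L_i:=\max_j|x_{i,0}\xi^j-x_{i,j}|$. Then $y_i$ increases to infinity and $L_i\ll e^{-\lambda y_{i+1}}$. If the coefficient vector of $P\in\ZZ[T]$ is orthogonal to $\vx_i$, then $|x_{i,0}P(\xi)|\ll H(P)L_i$. Hence, for such $P\neq0$,
\begin{equation}\label{orth}
\nu(P)\ge(1+\lambda)y_i-h(P)-O(1).
\end{equation}

Write $\vx_i^{(j,k)}:=(x_{i,j},\dots,x_{i,j+k})$. We use the following fact from~\cite[Lemma~3.1]{BaS}; see also~\cite[Lemma~1 and Proposition~1]{Ba}. If $1\le t\le n/2$ and $\lambda>1/(n-t+1)$, then for large $i$
\begin{equation}\label{shift}
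1\le\big\|\vx_i^{(0,n-t)}\wedge\dots\wedge\vx_i^{(t,n-t)}\big\|\ll e^{y_i}L_i^{t}.
\end{equation}
The hypothesis holds for all $1\le t\le(1-\sigma^2)n/2$. For the largest such integer we have $t\lambda\ge1-2\sigma^2$, and therefore
\begin{equation}\label{dense}
y_i\ge(1-2\sigma^2)y_{i+1}-O(1).
\end{equation}

Put $m:=\lceil(1+\sigma)n/2\rceil$. We first show that $\ho_m(\xi)>(2-\epsilon)m$. Apply~\eqref{shift} with $t=n-m$. The integer vectors orthogonal to $\vx_i^{(0,m)},\dots,\vx_i^{(n-m,m)}$ form a lattice of rank $2m-n\ge\sigma n$ and covolume $\ll e^{(1-(n-m)\lambda)y_i}$. By Minkowski's theorem this lattice contains the coefficient vector of a non-zero polynomial $P$, of degree at most $m$, with
$$
h(P)\le\frac{1-(n-m)\lambda}{2m-n}\,y_i+O(1)\le\Big(1+\frac\sigma2\Big)\frac{y_i}n+O(1).
$$
By~\eqref{orth}, $\nu(P)\ge y_i-O(1)$. Given a large $x$, take the largest $i$ with $(1+\sigma)y_i\le nx$. Then $h(P)\le x$, and~\eqref{dense} gives $\nu(P)\ge(1-2\sigma^2)nx/(1+\sigma)-O(1)$. Since $n\ge2m/(1+2\sigma)$, we conclude that
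$$
\ho_m(\xi)\ge(2-10\sigma)m>(2-\epsilon)m .
$$
As $m\ge1/\epsilon$, Proposition~\ref{propw} now gives $\omega_m(\xi)\le K_1(m)$.

Put $K_2(n):=K_1(m)+16n^2/\sigma$ and suppose that $\omega_n(\xi)>K_2(n)$. Take an irreducible $Q$ of degree $q\le n$, with $h:=h(Q)$ large and $N:=\nu(Q)\ge K_2(n)h$. The bound for $\omega_m(\xi)$ forces $q>m$. By~\eqref{dense} there is $i$ with $N/8\le y_i\le N/4$.

Minkowski's theorem gives a non-zero $P$ of degree less than $q$, orthogonal to $\vx_i$, with $h(P)\le y_i/(q-1)+O(1)$. It is coprime to $Q$. By~\eqref{res1} and~\eqref{orth},
$$
(1+\lambda)y_i\le\Big(1+\frac1m\Big)y_i+nh+O(1)\qquad\mbox{or}\qquad N\le2y_i+nh+O(1).
$$
We have $\lambda-1/m\ge\sigma/n$ and $y_i\ge2n^2h/\sigma$, so the first inequality fails. The second fails because $2y_i\le N/2$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Take $c:=\sigma^2/4$. For $n\ge4/\sigma^2$ apply Propositions~\ref{propw} and~\ref{propl}, with $K(n):=\max\{K_1(n),K_2(n)\}$. For smaller $n$, the bounds~\eqref{main} follow from $\ho_n(\xi)\le2n-1$, from $\hl_1(\xi)=1$, and from the first inequality of~\eqref{known}, which gives $n\hl_n(\xi)\le2-1/n$.
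\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
If $\omega_n(\xi)=\infty$, apply Theorem~\ref{th1}. Suppose that $\omega_n(\xi)$ is finite. Adamczewski and Bugeaud~\cite{AB} proved that a number with $\ho_n(\xi)>n$ and $\omega_n(\xi)<\infty$ is not a $U$-number. Hence $\ho_n(\xi)=n$, and $\hl_n(\xi)=1/n$ by transference. The bound for $\tau_{n+1}(\xi)$ follows from $\tau_{n+1}(\xi)\ge1+1/\hl_n(\xi)$.
\end{proof}

\end{document}
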